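\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\err}{err}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{numb}[theorem]{}

\title{\bf SHORT PROOFS OF THE DECOMPOSITION THEOREMS FOR DIMENSION DROP ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}
Jiang, Li and Wang proved two decomposition theorems for the Elliott dimension drop interval algebra $I_k$. The main one concerns a homomorphism from $I_k$ to a homogeneous algebra over a space of dimension at most two. If it has spectrum near both endpoints, then it approximately extends to $M_k(C[0,1])$, apart from two point evaluations of rank at most $k$. We give a short proof, under a weaker hypothesis, and show that the approximating map can be taken to be a fixed reparametrization of the given one. We also give an elementary proof of their decomposition theorem for homomorphisms from $C(X)$ to $M_K(I_k)$.

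\medskip
\noindent{\bf Keywords:} $C^*$-algebra, dimension drop interval algebra, decomposition theorem, spectral distribution property

\noindent{\bf AMS subject classification:} 46L35, 46L05.

\section{Introduction}

The $AH$ algebras of no dimension growth were classified in the real rank zero case in \cite{DG}, and in the simple case in \cite{G} and \cite{EGL}. Gong, Jiang and Li \cite{GJL} unified these results by classifying such algebras with the ideal property. Among their building blocks are the matrix algebras over
$$I_k=\{f\in M_k(C[0,1]):\ f(0),f(1)\in\C 1_k\}.$$
For maps between these and the homogeneous blocks, they rely on two decomposition theorems of Jiang, Li and Wang \cite{JLW}.

Our main purpose is to simplify the proof of the first, \cite[Theorem 3.1]{JLW}. The only earlier proof we know is the original one. It triangulates the base space, groups the spectrum over each simplex into clusters of controlled length, and perturbs the homomorphism separately over vertices, edges and triangles.

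We construct a representation of the finite dimensional algebra $\C\oplus M_k\oplus\C$ instead. Away from the endpoints of $[0,1]$, the given homomorphism already defines an action of $M_k$. We ask our representation to agree with this action on the spectral subspace of $[c,1-c]$. The condition gets weaker as $c$ increases, so the representation can be extended over one neighbourhood after another, provided these are taken in increasing order of $c$. No clusters are needed, and the only estimate is the uniform continuity of the given functions.

The topological reason for the theorem is the one found in \cite[Lemma 3.20]{JLW}: an endpoint summand of rank between $1$ and $k$ absorbs winding numbers. Here it appears as the simple connectivity of a homogeneous space. The closest other work is that of Dadarlat and Toms \cite[Sections 3 and 4]{DT}. They describe representations of prime dimension drop algebras using quotients of unitary groups, and split off endpoint evaluations up to homotopy by successive extensions over closed sets. The reparametrization that collapses neighbourhoods of $0$ and $1$ is also used there.

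Section 4 is independent of Section 3. It proves the second decomposition theorem, for maps into $M_K(I_k)$ (\cite[Theorems 4.7--4.9]{JLW}), from the marriage theorem alone. The statements of \cite[Theorems 4.8 and 4.9]{JLW} also record the case of a homogeneous target. That case is Gong's \cite[Proposition 4.42]{G}; it is quoted in \cite{JLW}, and we neither use nor reprove it.

\section{Notation and terminology}

\begin{numb}
Throughout, $X$ is a compact metric space, and homomorphisms and representations preserve adjoints. We write $\phi_y$ for a homomorphism $\phi$ followed by evaluation at $y$. A unital representation $\pi$ of $C(X)$ on $\C^n$ has an orthonormal basis of eigenvectors. An eigenvector $\xi$ has {\bf eigenvalue} $x\in X$ if $\pi(f)\xi=f(x)\xi$ for all $f$. The $n$ eigenvalues, with multiplicity, form $\Sp\pi$.

The symbol $x^{\sim m}$ stands for $m$ copies of $x$, and $\sharp$ counts with multiplicity. Two multisets are {\bf paired within $\eta$} if some bijection between them moves each point by less than $\eta$. For $f\in I_k$, the scalars $f(\underline0)$ and $f(\underline1)$ are defined by $f(0)=f(\underline0)1_k$ and $f(1)=f(\underline1)1_k$.
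\end{numb}

\begin{numb}\label{sigma}
Let $\phi:I_k\to PM_N(C(X))P$ be a unital homomorphism. Let $\phi'$ be its restriction to the centre $C[0,1]$, and put $h=\phi'(\mathrm{id})$. Thus $\Sp\phi'_x$ is the list of eigenvalues of $h(x)$ on $H_x=P(x)\C^N$. For $T\subset[0,1]$, let $E_xT\subset H_x$ be the spectral subspace of $h(x)$ belonging to $T$.

On $E_x\{t\}$, the representation $\phi_x$ factors through evaluation at $t$. So $\phi_x(f)$ is the scalar $f(\underline0)$ on $E_x\{0\}$ and the scalar $f(\underline1)$ on $E_x\{1\}$. Also, there is a unital representation $\sigma_x$ of $M_k$ on $E_x(0,1)$, commuting with $h(x)$, such that
$$\phi_x(f)=\sigma_x(f(t))\quad\text{on }E_x\{t\},\qquad 0<t<1.$$
\end{numb}

\begin{numb}\label{local}
For $0<c<1/2$ we have
\begin{equation}\label{split}
H_x=E_x[0,c)\oplus E_x[c,1-c]\oplus E_x(1-c,1].
\end{equation}
Suppose that neither $c$ nor $1-c$ is an eigenvalue of $h(x_0)$. Then the projections onto the three summands are continuous near $x_0$. Hence the summands form trivial Hermitian vector bundles over some closed neighbourhood of $x_0$. On the middle bundle $\sigma_x(a)$ is continuous in $x$, because it agrees there with $\phi_x(\chi a)$ for any $\chi\in C_0(0,1)$ equal to $1$ on $[c,1-c]$.
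\end{numb}

\begin{numb}\label{classical}
We use two classical facts, one in each of the next two sections.

(a) (Kuratowski \cite{K}; see also \cite{Du}.) Let $Y$ be a compact metric space with $\dim Y\le2$, and let $R$ be a nonempty, connected, simply connected compact manifold. Then every continuous map from a closed subset of $Y$ to $R$ extends continuously to $Y$.

(b) (Hall \cite{H}.) Consider a bipartite graph with $n$ vertices on each side. If every set of $l$ vertices on the first side has at least $l$ neighbours, for all $l$, then the graph has a perfect matching.
\end{numb}

\section{Decomposition Theorem I}

The following theorem contains \cite[Theorem 3.1]{JLW}, where each of the two intersections in (\ref{hyp}) is assumed to have at least $k$ points.

\begin{theorem}\label{main}
Let $F\subset I_k$ be finite and $\varepsilon>0$. There is $\eta>0$ with the following property. Suppose that $\dim X\le2$, and that $\phi:I_k\to PM_N(C(X))P$ is a unital homomorphism with
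\begin{equation}\label{hyp}
\Sp\phi'_x\cap[0,\tfrac\eta4]\ne\emptyset\quad\text{and}\quad\Sp\phi'_x\cap[1-\tfrac\eta4,1]\ne\emptyset\qquad(x\in X).
\end{equation}
Then there are mutually orthogonal projections $Q_0,Q_1,P_1$ with sum $P$, and a unital homomorphism $\psi_1:M_k(C[0,1])\to P_1M_N(C(X))P_1$, such that

(1) the map $\psi(f)=f(\underline0)Q_0+f(\underline1)Q_1+\psi_1(f)$ satisfies $\|\phi(f)-\psi(f)\|<\varepsilon$ for $f\in F$;

(2) $\rank Q_0\le k$ and $\rank Q_1\le k$ at every point of $X$.
\end{theorem}

For a finite dimensional Hilbert space $V$, let $R(V)$ be the space of unital representations $\rho$ of $\C\oplus M_k$ on $V$ with $1\le\rank\rho(1,0)\le k$.

\begin{lemma}\label{sc}
If $V\ne0$, then $R(V)$ is a nonempty, connected, simply connected compact manifold.
\end{lemma}

\begin{proof}
There is exactly one way to write $m=\dim V$ as $r+kq$ with $1\le r\le k$ and $q\ge0$. So $R(V)$ is a single unitary orbit $U(m)/G$, where $G=U(r)\times(U(q)\otimes1_k)$. In the exact sequence
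$$\pi_1(G)\to\pi_1(U(m))\to\pi_1(R(V))\to\pi_0(G),$$
the last term is trivial. Since $r\ge1$, the generating loop $z\mapsto\diag(z,1,\dots,1)$ of $U(m)$ lies in $G$, so the first map is onto. Hence $\pi_1(R(V))=0$.
\end{proof}

\begin{numb}{\bf Proof of Theorem \ref{main}.}
Choose $\eta\in(0,1)$ such that $\|f(t)-f(t')\|<\varepsilon$ whenever $f\in F$ and $|t-t'|\le\eta$.

Call a representation $\rho_x$ of $\C\oplus M_k\oplus\C$ on $H_x$ {\bf $c$-adapted} if, with respect to (\ref{split}), it has the form
\begin{equation}\label{adapted}
\rho_x(\lambda,a,\mu)=\rho_x^0(\lambda,a)\oplus\sigma_x(a)\oplus\rho_x^1(\mu,a),
\end{equation}
with $\rho^0_x\in R(E_x[0,c))$ and $\rho^1_x\in R(E_x(1-c,1])$. If $c\le c'<1/2$, then a $c$-adapted representation is also $c'$-adapted. Indeed, passing from $c$ to $c'$ only moves summands of $\sigma_x$ into $\rho_x^0$ and $\rho_x^1$, and this does not change the ranks of $\rho_x^0(1,0)$ and $\rho_x^1(1,0)$.

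\medskip
{\it Step 1: a continuous family of adapted representations.}
Each $h(x)$ has finite spectrum. So \ref{local} and compactness give closed sets $X_1,\dots,X_n$ covering $X$, and numbers $c_i\in(\eta/4,\eta/3)$, such that the summands of (\ref{split}) for $c=c_i$ are trivial bundles over $X_i$. Number the sets so that
$$c_1\le c_2\le\dots\le c_n.$$
We construct by induction a continuous family of $c_i$-adapted representations $\rho_x$ over $Y_i=X_1\cup\dots\cup X_i$, starting with $Y_0=\emptyset$.

The family already defined over $Y_{i-1}$ is $c_i$-adapted, by the ordering. Trivialize the bundles $E_x[0,c_i)$ and $E_x(1-c_i,1]$ over $X_i$. Their fibres $V_0$ and $V_1$ are nonzero by (\ref{hyp}). Then $x\mapsto(\rho^0_x,\rho^1_x)$ is a continuous map
$$X_i\cap Y_{i-1}\longrightarrow R(V_0)\times R(V_1).$$
By Lemma \ref{sc} and \ref{classical}(a), it extends to $X_i$. Formula (\ref{adapted}) now defines a continuous family over $X_i$, which agrees with the old one on $X_i\cap Y_{i-1}$. As both $X_i$ and $Y_{i-1}$ are closed, this completes the induction.

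We obtain a unital homomorphism $\rho:\C\oplus M_k\oplus\C\to PM_N(C(X))P$ that is $c$-adapted at every point, where $c=c_n<\eta/3$. Put
$$Q_0=\rho(1,0,0),\qquad P_1=\rho(0,1_k,0),\qquad Q_1=\rho(0,0,1).$$
Then (2) holds by the definition of $R(V)$.

\medskip
{\it Step 2: the homomorphism $\psi_1$.}
Let $g:[0,1]\to[0,1]$ be the continuous function that is $0$ on $[0,\eta/3]$, the identity on $[\eta/2,1-\eta/2]$, $1$ on $[1-\eta/3,1]$, and affine on the two remaining intervals. The operator $g(h(x))$ is $0$ on the first summand of (\ref{split}) and $1$ on the last, and it commutes with $\sigma_x$ on the middle one. Hence $g(h)$ commutes with the range of $\rho$, and
$$\psi_1(b\otimes a)=b(g(h))\,\rho(0,a,0)\qquad(b\in C[0,1],\ a\in M_k)$$
defines a unital homomorphism from $M_k(C[0,1])$ to $P_1M_N(C(X))P_1$. For all $f\in I_k$,
\begin{equation}\label{exact}
f(\underline0)Q_0+f(\underline1)Q_1+\psi_1(f)=\phi(f\circ g).
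\end{equation}
Indeed, at $x$ both sides act as the scalar $f(\underline0)$ on $E_x[0,c)$, as the scalar $f(\underline1)$ on $E_x(1-c,1]$, and as $\sigma_x(f(g(t)))$ on $E_x\{t\}$ for $c\le t\le1-c$. Since $|g(t)-t|\le\eta$, we have $\|f-f\circ g\|<\varepsilon$ for $f\in F$. This proves (1). \qed
\end{numb}

\begin{remark}
If $X$ is a finite simplicial complex, as in the proof in \cite{JLW}, even \ref{classical}(a) is unnecessary. Take the $X_i$ to be the closed simplices of a fine subdivision. Then $X_i\cap Y_{i-1}$ is a union of faces of $X_i$, and the extension exists by the definition of simple connectivity.
\end{remark}

\begin{remark}
By (\ref{exact}), $\psi(f)=\phi(f\circ g)$, where $g$ depends only on $F$ and $\varepsilon$. In particular, $\psi$ is homotopic to $\phi$. Also, $\phi_x$ and $\psi_x$ have the same spectrum in $[\eta/2,1-\eta/2]$, which is the additional property noted in \cite[3.22]{JLW}.
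\end{remark}

\section{Decomposition Theorem II}

We now consider homomorphisms from $C(X)$ to
$$B=M_K(I_k)=\{b\in C([0,1],M_K\otimes M_k):\ b(0),b(1)\in M_K\otimes1_k\}.$$
Spectra are computed in $M_{Kk}$. The rank of a projection in $B$ means its rank in $M_K$ at an endpoint, that is, its rank in $M_{Kk}$ divided by $k$. A unital $\phi:C(X)\to B$ has the property $sdp(r,\delta)$ if $\sharp(\Sp\phi_t\cap B_r(x))\ge\delta Kk$ for every $t$ and every open ball $B_r(x)$ in $X$.

Fix a finite set $F\subset C(X)$ and $\varepsilon,\eta>0$ such that
\begin{equation}\label{mod}
d(x,x')\le\eta\ \Longrightarrow\ |f(x)-f(x')|<\varepsilon/4\qquad(f\in F).
\end{equation}
We may assume that $F$ is closed under complex conjugation.

The proof in \cite{JLW} reduces $X$ to a graph, makes the eigenvalues distinct, and then adapts the proofs of \cite[Theorem 2.7]{Li2} and \cite[Proposition 4.42]{G}. We keep the plan of Li and Gong (see also \cite{Li1}): approximate the spectrum by a bounded number of paths, and give up a few dimensions for each path. However, we use these spare dimensions directly, to permute eigenvectors. Changing a matching one step at a time through a vacant place is a familiar combinatorial device; see \cite{W} for general results and references.

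\begin{numb}\label{frames}
Let $\pi:C(X)\to M_n$ be unital and let $z_1,\dots,z_n\in X$. Suppose that some of the indices are declared {\bf spare}, in such a way that each $z_i$ equals $z_s$ for some spare $s$. Let $e$ be the diagonal projection onto the indices that are not spare. For a unitary $v\in M_n$, put
$$D(f)=\diag(f(z_1),\dots,f(z_n)),\qquad \err(v)=\max_{f\in F}\|(\pi(f)v-vD(f))e\|.$$
An eigenvector of $\pi$ {\bf fits} the index $i$ if its eigenvalue is at distance at most $\eta$ from $z_i$. A {\bf frame} is a unitary whose $i$-th column is an eigenvector fitting $i$, for every $i$.
\end{numb}

\begin{lemma}\label{slide}
Any two frames are joined by a path of unitaries along which $\err<\varepsilon/4$.
\end{lemma}

\begin{proof}
The unitary group of the commutant of $\pi$ is connected, and it carries frames to frames. So we may assume that the two frames are orderings of the same eigenbasis. Call an ordering of this basis {\it admissible} if every index that is not spare holds a vector fitting it.

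Suppose that two admissible orderings differ by an exchange $(s\ i)$ with $s$ spare. Join them by applying to these two columns a path in $U(2)$ from the identity to the flip. If $i$ is not spare, both vectors fit $i$. Along the path, the columns of $(\pi(f)v-vD(f))e$ therefore have norm less than $\varepsilon/4$, by (\ref{mod}). They lie in the spans of disjoint sets of basis vectors, so $\err<\varepsilon/4$.

It remains to pass from one frame to the other by such exchanges. Applying the disjoint cycles of the permutation one at a time leads through frames, so we need only treat one cycle. Say that the index $i_p$ is to receive the vector now at $i_{p+1}$, where $1\le p\le l$ and $i_{l+1}=i_1$. If the cycle contains a spare index $s$, take $i_1=s$ and perform, in this order,
$$(s\ i_l),\ (s\ i_{l-1}),\ \dots,\ (s\ i_2).$$
Otherwise, choose a spare $s$ with $z_s=z_{i_1}$, and perform
$$(s\ i_1),\ (s\ i_l),\ \dots,\ (s\ i_2),\ (s\ i_1).$$
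The first exchange in the second list gives $i_1$ a vector that fits $s$, and hence fits $i_1$. Every other exchange $(s\ i_p)$ gives $i_p$ its final vector. So all the orderings are admissible, and the last is the required frame.
\end{proof}

The case $s=3$, $K_1=\dots=K_{M-1}$ of the next theorem gives \cite[Theorem 4.7]{JLW}.

\begin{theorem}\label{paths}
Assume (\ref{mod}). Let $K=K_1+\dots+K_M$ with integers $K_j\ge s\ge1$, and let $a_1,\dots,a_M:[0,1]\to X$ be continuous. Let $\phi:C(X)\to B$ be a unital homomorphism such that, for every $t$, $\Sp\phi_t$ is paired within $\eta$ with
$$\Theta(t)=\{a_1(t)^{\sim K_1k},\dots,a_M(t)^{\sim K_Mk}\}.$$
Divide $\{1,\dots,K\}$ into consecutive blocks of sizes $K_j$, and let $e_j\in M_K$ be the diagonal projection onto the last $K_j-s$ indices of the $j$-th block. Then there is a unitary $v\in B$ such that $p_j=v(e_j\otimes1_k)v^*$ and $p_0=1-\sum_{j=1}^Mp_j$ satisfy
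$$\Big\|\phi(f)-p_0\phi(f)p_0-\sum_{j=1}^M(f\circ a_j)p_j\Big\|<\varepsilon\qquad(f\in F).$$
\end{theorem}

\begin{proof}
Apply \ref{frames} to $\phi_t$, with indices $(i,l)\in\{1,\dots,K\}\times\{1,\dots,k\}$. Put $z_{(i,l)}=a_j(t)$ when $i$ is in the $j$-th block, and call $(i,l)$ spare when $i$ is among the first $s$ indices of its block. Write $D_t$, $\err_t$ and $Z_t$ for the resulting diagonal representation, error and set of frames.

Each $Z_t$ is nonempty by hypothesis. For $t=0,1$, it contains an element of $M_K\otimes1_k$. To see this, write $\phi_t=\pi\otimes1_k$. The given pairing defines a $k$-regular bipartite multigraph between $\Sp\pi$ and $\{a_j(t)^{\sim K_j}\}_j$. It has a perfect matching by \ref{classical}(b), and this gives a frame of the form $w\otimes1_k$.

By Lemma \ref{slide}, $Z_t$ lies in one path component $O_t$ of the open set $\{\err_t<\varepsilon/4\}\subset U(Kk)$. The set $O_t$ is open, the set $\{(t,w):w\in Z_t\}$ is compact, and $\err$ is uniformly continuous in $(t,w)$. Hence $t$ has a neighbourhood $N_t$ such that
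$$Z_{t'}\subset O_t\subset\{\err_{t'}<\varepsilon/2\}\qquad(t'\in N_t).$$
Partition $[0,1]$ into closed intervals, each contained in some $N_t$. Choose a frame at each division point, taking it in $M_K\otimes1_k$ at $0$ and $1$. Join consecutive frames inside the corresponding $O_t$. This gives a unitary $v\in B$ with $\err_t(v(t))<\varepsilon/2$ for all $t$.

Thus $T(f)=\phi(f)(1-p_0)-\sum_j(f\circ a_j)p_j$ has norm less than $\varepsilon/2$ for $f\in F$. The element to be estimated equals $T(f)+T(\bar f)^*p_0$.
\end{proof}

We can now prove \cite[Theorem 4.8]{JLW} for $B=M_K(I_k)$, with no bound on $\dim X$.

\begin{theorem}\label{second}
Let $X$ be path connected, and assume (\ref{mod}) with $\eta<\varepsilon$. For every $\delta>0$ and every positive integer $J$, there are an integer $L$ and a finite set $H\subset C_{\mathbb R}(X)$ with the following property. Let $\phi,\psi:C(X)\to B=M_K(I_k)$ be unital homomorphisms such that

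(a) $\phi$ has $sdp(\eta/32,\delta)$;

(b) $K\ge L$;

(c) $|\tau(\phi(h))-\tau(\psi(h))|<\delta/4$ for all $h\in H$ and all tracial states $\tau$ of $B$.

\noindent Then there are projections $Q_0,Q_1,Q_2\in B$, unital homomorphisms $\phi_i:C(X)\to Q_iBQ_i$ $(i=1,2)$, and a unitary $u\in B$ such that

(1) $Q_0+Q_1+Q_2=1$;

(2) $\|\gamma(f)-Q_0\gamma(f)Q_0-\phi_1(f)-\phi_2(f)\|<\varepsilon$ for $f\in F$, both for $\gamma=\phi$ and for $\gamma=u\psi(\cdot)u^*$;

(3) $\phi_2$ factors through $C[0,1]$;

(4) $\phi_1(f)=\sum_{i=1}^nf(x_i)p_i$, where $\{x_1,\dots,x_n\}$ is $\varepsilon$-dense in $X$, and the $p_i$ are mutually orthogonal projections with $\rank p_i>(\rank Q_0+2)J$.
\end{theorem}

\begin{proof}
Put $r=\eta/32$. Choose distinct points $x_1,\dots,x_n$ whose open $r$-balls cover $X$, and a partition of unity $h_1,\dots,h_n$ subordinate to these balls. Let $H$ consist of the functions $h_S=\sum_{i\in S}h_i$ for $S\subset\{1,\dots,n\}$. Choose $M>n$, and then $L$, so that
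$$3n/M\le\delta/4,\qquad M/L\le\delta/4,\qquad\lfloor L/M\rfloor>(M+2)J+1.$$
Put $m=M-n$. Given $\phi$ and $\psi$, write $K=K_1+\dots+K_M$ with all $K_j\ge\lfloor K/M\rfloor$. Let $\mu_t$ and $\nu_t$ be the normalized counting measures of the spectra of $\phi$ and $\psi$ at $t$.

\medskip
{\it Step 1: the paths.}
Take a path $\alpha:[0,1]\to X$ with $\alpha(i/n)=x_i$. Put $w_i(t)=\mu_t(h_1+\dots+h_i)$, with $w_0=0$, and
$$\beta_j(t)=\frac1n\sum_{i=0}^{n-1}\min\big\{1,\max\{0,\,j-mw_i(t)\}\big\}\qquad(1\le j\le m).$$
Let $a_i$ be the constant path $x_i$ for $i\le n$, and let $a_{n+j}=\alpha\circ\beta_j$. If $mw_{i-1}(t)+1\le j\le mw_i(t)$, then $\beta_j(t)=i/n$. So at least $m\mu_t(h_i)-2$ of the paths are at $x_i$ at time $t$. Define $\Theta(t)$ as in Theorem \ref{paths}, and let $\theta_t$ be its normalized counting measure. For every $S$,
\begin{equation}\label{mass}
\theta_t(\{x_i:i\in S\})\ge\frac{\lfloor K/M\rfloor}{K}\big(m\mu_t(h_S)-2n\big)\ge\mu_t(h_S)-\frac{3n}M-\frac MK\ge\mu_t(h_S)-\frac\delta2.
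\end{equation}

{\it Step 2: the pairing.}
We claim that both spectra at $t$ are paired with $\Theta(t)$ within $5r<\eta$. Let $\lambda$ be $\mu_t$ or $\nu_t$. By \ref{classical}(b), it suffices to show that $\lambda(A)\le\theta_t(A')$ for every nonempty finite $A\subset X$, where $A'=\{x:d(x,A)<5r\}$.

This is clear if $A'=X$. Otherwise, by connectedness, there is $x$ with $d(x,A)=3r$. Put $S=\{i:d(x_i,A)<r\}$ and $S'=\{i:x_i\in A'\}$. Then $h_S=1$ on $A$, while $h_{S'}-h_S$ is nonnegative and equals $1$ on $B_r(x)$. Using (c), (a) and (\ref{mass}) in turn, we get
$$\lambda(A)\le\lambda(h_S)\le\mu_t(h_S)+\frac\delta4\le\mu_t(h_{S'})-\frac{3\delta}4\le\theta_t(A').$$

{\it Step 3: the decomposition.}
Apply Theorem \ref{paths} with $s=1$ to $\phi$ and to $\psi$, obtaining unitaries $v$ and $v'$. Let $p_0,\dots,p_M$ be the projections for $\phi$. The unitary $u=vv'^*$ carries the projections for $\psi$ to these. Put $Q_0=p_0$,
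$$\phi_1(f)=\sum_{i=1}^nf(x_i)p_i,\qquad\phi_2(f)=\sum_{j=1}^m(f\circ\alpha\circ\beta_j)\,p_{n+j},$$
and $Q_i=\phi_i(1)$ for $i=1,2$. Then (1) and (2) hold, and $\phi_2$ factors through $f\mapsto f\circ\alpha\in C[0,1]$. Finally, $r<\varepsilon$, $\rank Q_0=M$, and $\rank p_i=K_i-1>(M+2)J$. This gives (4).
\end{proof}

The uniform version \cite[Theorem 4.9]{JLW} follows by the same argument as there.

\begin{corollary}
If $X$ is a connected finite simplicial complex with a fixed triangulation, then $L$ and $H$ can be chosen so that Theorem \ref{second} holds for every connected subcomplex, with $F$ and $H$ restricted to that subcomplex.
\end{corollary}

\begin{proof}
Apply Theorem \ref{second} to each of the finitely many connected subcomplexes. Take the largest $L$, and let $H$ consist of continuous extensions to $X$ of all the test functions obtained.
\end{proof}

\end{document}
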